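\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{Th*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{Defn}{\begin{definition}}{\hfill$\triangle$\end{definition}}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\roman{enumi})}

\newcommand\eps{\varepsilon}
\newcommand\Top{\mathrm{Top}}
\newcommand\SMan{\mathrm{SMan}}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cU{\mathcal U}
\newcommand\ul{\underline}

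\title[Supermanifolds and their Grassmann points]{Supermanifolds and their Grassmann points\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alldridge and Laubinger \cite{AL} showed that Berezin--Kostant--Leites supermanifolds and finite-dimensional Molotkov--Sachse supermanifolds form equivalent categories, over any non-discrete Hausdorff topological field of characteristic zero. We give a short proof from the definitions. It rests on the identity $g(y+sv)=(1+s\partial_v)g(y)$ for $s^2=0$, and requires no Taylor expansion, no composition formula and no Grothendieck topology. It is valid in every characteristic. The same identity shows, in any dimension, that the two notions of smoothness used for Molotkov--Sachse supermanifolds agree.
\end{abstract}

\maketitle

\section{Introduction}

A supermanifold can be described by its functions or by its points. For Berezin, Kostant and Leites \cite{berezin,kostant,leites}, it is a ringed space whose sections are locally smooth functions with values in an exterior algebra. For Schwarz, Molotkov and Sachse \cite{schwarz,molotkov,sachse-diss}, it is a functor which assigns to each Grassmann algebra $\lambda$ a space of $\lambda$-points. The second description extends to infinite dimensions, and one wants to know that in finite dimensions, it agrees with the first.

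For real superdomains, this is a theorem of Voronov \cite{voronov}. Balduzzi--Carmeli--Fioresi \cite{BCF} give a global account over $\mathbb R$. Following Voronov, they classify all natural transformations by formal power series and then determine which series come from morphisms. An extension to $\mathbb Z_2^n$-manifolds is found in \cite{BIP}.

Alldridge--Laubinger \cite{AL} use the calculus of Bertram--Gl\"ockner--Neeb \cite{BGN} to define the two categories $\SMan_{BKL}$ and $\SMan_{MS}^{fd}$ over a topological field of characteristic zero, and prove them equivalent. Their local argument passes through an exact Taylor expansion, an analysis of Taylor remainders, the description of morphisms by `skeletons', and a formula for the composite of two skeletons. Their global argument embeds both categories into categories of sheaves on sites and proves a representability criterion for each. We prove their theorem without these steps, and without the assumption on the characteristic (Theorem \ref{th:main}).

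\begin{Th*}
Over any non-discrete Hausdorff topological field, $\SMan_{BKL}$ and $\SMan_{MS}^{fd}$ are equivalent, and so are their full subcategories of Hausdorff objects.
\end{Th*}

Here is the idea. The even part $\lambda_0$ of a Grassmann algebra has a basis $1,s_1,\dotsc,s_r$ with $s_k^2=0$. Thus, any even point $y=x+\sum_ks_kv_k$ is reached from its body $x$ by $r$ translations of square zero. On a function $g$ which is smooth over $\lambda_0$, each of them acts as a first-order operator, whence
\[
	g(y)=\bigl((1+s_1\partial_{v_1})\dotsm(1+s_r\partial_{v_r})g\bigr)(x)\ .
\]
This shows that $g$ is determined by its values at ordinary points. On the other hand, the right-hand side makes sense for any ordinary smooth function, and it is multiplicative because each factor is. So the same formula also constructs Berezin's Grassmann-analytic continuation. Together with Hadamard's lemma, it identifies both the points and the functions of a superdomain. The operations `take points' and `take functions' are defined globally, so this suffices to see that they are mutually inverse.

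Smoothness of natural transformations is defined in \cite{AL} by difference quotients over $\lambda_0$, whereas Molotkov and Sachse ask for smooth components with $\lambda_0$-linear derivatives. That these conditions agree over $\mathbb Q$-algebras is proved in \cite[\S~2.3]{AL}, and is used there to obtain the equivalence. Our proof does not need this fact, but the same method yields it (Theorem \ref{th:smooth}).

\begin{Th*}
The two smoothness conditions coincide for all graded Hausdorff topological modules over a commutative Hausdorff topological ring with dense group of units.
\end{Th*}

The separate comparison with DeWitt--Tuynman supermanifolds in \cite[\S~4]{AL}, and the statements on the infinite Grassmann algebra which prepare it, are not treated here.

\smallskip\noindent
Most of our ingredients have antecedents. Over $\mathbb R$, H\'elein \cite[\S~1]{helein} represents morphisms by exponentials of nilpotent vector fields and notes that these factor as above. Bertram \cite[\S~6]{bertram} proves that tangent maps are smooth over the dual numbers by extending the identity which defines the difference quotient; we borrow this device in Proposition \ref{prop:functions}. The extension of smooth maps to commutative Weil algebras in arbitrary characteristic is due to Bertram--Souvay \cite{BS}, who use jets and Taylor polynomials. The structure sheaf of a functor goes back to Molotkov, \emph{cf.}~\cite[\S~5.1]{sachse-cat}. Sch\"utt \cite{schuett} develops the real functorial theory with ordinary atlases, and comments on positive characteristic. Smaller debts are recorded where they occur. Our contribution is to take the product as the definition of the continuation and to derive the whole comparison from it, together with the recursion \eqref{eq:recursion} which proves the second theorem. The only results we quote are the elementary rules of calculus listed in \ref{par:rules}.

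\smallskip\noindent
Section \ref{sec:smooth} recalls the definitions and establishes the product formula. Section \ref{sec:equiv} proves the first theorem, and Section \ref{sec:ms} the second.

\section{Smoothness over Grassmann algebras}\label{sec:smooth}

In this section, $R$ is a unital commutative Hausdorff topological ring in which the units are dense. The definitions are those of \cite{AL}.

\subsection{Functors on Grassmann algebras}

\begin{para}
Let $\lambda^n$ be the exterior algebra over $R$ on odd generators $\theta_1,\dotsc,\theta_n$, with its basis of monomials $\theta_I$. These algebras and their even unital algebra morphisms form a category $\Lambda$. Odd elements anticommute and have square zero, so a morphism may send the generators to arbitrary odd elements. The morphism $\eps:\lambda\to R$ which kills the generators has a nilpotent kernel $\lambda^+$.

Let $\Top^\Lambda$ be the category of functors from $\Lambda$ to topological spaces. For $\cF\in\Top^\Lambda$, $z\in\cF(\lambda)$ and $\rho:\lambda\to\mu$, we abbreviate $\rho z=\cF(\rho)(z)$, and call $\eps z\in\cF(R)$ the \emph{body} of $z$. A subfunctor is \emph{open} if it is open in every $\cF(\lambda)$. For open $W\subset\cF(R)$, the points with body in $W$ form an open subfunctor $\cF_W$.

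A graded Hausdorff topological $R$-module $E=E_0\oplus E_1$ defines the functor $\ul E(\lambda)=(E\otimes\lambda)_0$, with the product topology given by the basis $\theta_I$. Its open subfunctors are called \emph{superdomains}. We write $\cR=\ul{R^{1|1}}$, so that $\cR(\lambda)=\lambda$.
\end{para}

The following is known \cite[Proposition 3.5.8]{sachse-diss}; we include the proof.

\begin{lemma}\label{lem:open}
Any open subfunctor $\cU\subset\ul E$ equals $\ul E_U$, where $U=\cU(R)$.
\end{lemma}

\begin{proof}
By functoriality, $U\subset\cU(\lambda)\subset\ul E_U(\lambda)$. Let $z\in\ul E_U(\lambda)$, and for $c\in R$, let $\sigma_c:\lambda\to\lambda$ multiply each generator by $c$. The map $c\mapsto\sigma_cz$ is continuous and $\sigma_0z\in U$. Hence $\sigma_cz\in\cU(\lambda)$ for some unit $c$. Now apply $\sigma_{c^{-1}}$.
\end{proof}

\subsection{Smooth maps and smooth morphisms}

\begin{Defn}
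Let $E,F$ be Hausdorff topological $R$-modules, $U\subset E$ open, and $U^{[1]}=\{(x,v,t)\in U\times E\times R\mid x+tv\in U\}$. A map $f:U\to F$ is $\cC^0$ if it is continuous. It is $\cC^{k+1}$ if in addition, there is a $\cC^k$ map $f^{[1]}:U^{[1]}\to F$ with
\begin{equation}\label{eq:diff}
	f(x+tv)-f(x)=t\,f^{[1]}(x,v,t)\ .
\end{equation}
It is \emph{smooth over $R$} if it is $\cC^k$ for all $k$.

Now let $E,F$ be graded and $\cU=\ul E_U$. The triples $(x,v,t)\in\cU(\lambda)\times\ul E(\lambda)\times\lambda_0$ with $x+tv\in\cU(\lambda)$ form the superdomain $\cU^{[1]}=(\ul{E\times E\times R})_{U^{[1]}}$. Any morphism $f:\cU\Rightarrow\ul F$ in $\Top^\Lambda$ is called $\cC^0_{MS}$. It is $\cC^{k+1}_{MS}$ if \eqref{eq:diff} holds on every $\cU^{[1]}(\lambda)$, for some $\cC^k_{MS}$ morphism $f^{[1]}:\cU^{[1]}\Rightarrow\ul F$. It is \emph{smooth} if it is $\cC^k_{MS}$ for all $k$.
\end{Defn}

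\begin{para}\label{par:rules}
We use the following rules for smooth maps \cite[\S\S~2--4]{BGN}. The map $f^{[1]}$ is unique, by the density of the units. The derivative $\partial_vf(x)=df(x)v=f^{[1]}(x,v,0)$ is linear in $v$ and smooth in $(x,v)$. Continuous multilinear maps, and tuples and composites of smooth maps, are smooth, and the product and chain rules hold. If $R$ is a topological field, then inversion is smooth, and smoothness is a local property \cite[3.5, Lemma 4.9]{BGN}.

Smooth morphisms are also closed under composition, by induction on the formula $(g\circ f)^{[1]}(x,v,t)=g^{[1]}(f(x),f^{[1]}(x,v,t),t)$.

An element of $\lambda_0$ is a unit as soon as its body is. So $\lambda_0$ has dense units and may serve as a base ring. By definition, the components $f_\lambda$ of a smooth morphism are smooth over $\lambda_0$. Restricting $t$ to $R$, one sees that a map which is smooth over $\lambda_0$ is smooth over $R$, with the same derivative.
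\end{para}

\subsection{The product formula}

\begin{para}\label{par:T}
Fix $\lambda\in\Lambda$ and enumerate its non-constant even monomials as $s_1,\dotsc,s_r$. They are central and have square zero. Let $U\subset R^p$ be open, with coordinate functions $u_1,\dotsc,u_p$, and put $U_\lambda=\{y\in\lambda_0^p\mid\eps y\in U\}$. Any $y\in U_\lambda$ is uniquely of the form $y=x+\sum_ks_kv_k$ with $x\in U$ and $v_k\in R^p$. For a $\lambda$-valued function $g$ which is smooth over $R$ on a neighbourhood of $x$, set
\begin{equation}\label{eq:T}
	T_yg=\bigl((1+s_1\partial_{v_1})\dotsm(1+s_r\partial_{v_r})g\bigr)(x)\ .
\end{equation}
This depends only on the germ of $g$ at $x$. For fixed $g$, it is continuous in $y$, being a polynomial in the $v_k$ whose coefficients are continuous in $x$.
\end{para}

\begin{lemma}\label{lem:T}
Let $y\in U_\lambda$.
\begin{enumerate}
\item $T_y$ is an even algebra morphism which fixes the constants in $\lambda$ and sends $u_i$ to $y_i$.
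\item If $g:U_\lambda\to\lambda$ is smooth over $\lambda_0$, then $g(y)=T_y(g|_U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=s_k$ and $v=v_k$ for some $k$.

(i). Since $s^2=0$, we have $(g+s\partial_vg)(h+s\partial_vh)=gh+s\partial_v(gh)$. So $1+s\partial_v$ is an even algebra endomorphism. It fixes the constants and adds the $i$th entry of $sv$ to $u_i$. Now compose.

(ii). By \eqref{eq:diff} for the map $g^{[1]}$, the difference $g^{[1]}(w,v,s)-g^{[1]}(w,v,0)$ is a multiple of $s$, for any $w\in U_\lambda$. Therefore,
\[
	g(w+sv)=g(w)+s\,g^{[1]}(w,v,s)=g(w)+s\,\partial_vg(w)\ .
\]
The translate $g(\cdot+sv)$ is again smooth over $\lambda_0$, so we may iterate:
\[
	g\bigl(\cdot+\textstyle\sum_ks_kv_k\bigr)=(1+s_1\partial_{v_1})\dotsm(1+s_r\partial_{v_r})g\ .
\]
As $v_k\in R^p$, each $\partial_{v_k}$ commutes with restriction to $U$. Evaluate at $x$.
\end{proof}

\begin{remark}
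The first step in the proof of (ii) is also used in \cite[\S~4.1]{AL}, for Tuynman-smooth maps.
\end{remark}

\section{Equivalence of ringed spaces and functors}\label{sec:equiv}

In this section, $R$ is a non-discrete Hausdorff topological field, of any characteristic. As in \cite{AL}, finite-dimensional vector spaces carry the product topology.

\subsection{The two categories of supermanifolds}

\begin{Defn}
For open $U\subset R^p$, let $U^{p|q}$ be the space $U$ with the sheaf $\cO=\cC^\infty_U\otimes\bigwedge(\xi_1,\dotsc,\xi_q)$. We write its sections as $h=\sum_Jh_J\xi_J$. An object of $\SMan_{BKL}$ is a space $X$ with a sheaf $\cO_X$ of $R$-superalgebras which is covered by \emph{charts}, \emph{i.e.}~open embeddings $U^{p|q}\to X$. A morphism $\psi:X\to Y$ is a continuous map together with an even morphism $\psi^*:\cO_Y\to\psi_*\cO_X$ of sheaves of unital $R$-algebras. We call $X$ \emph{Hausdorff} if its underlying space is.
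\end{Defn}

\begin{Defn}
An \emph{atlas} on $\cM\in\Top^\Lambda$ is a family of \emph{charts} $\varphi_i:\cU_i\Rightarrow\cM$, defined on superdomains $\cU_i\subset\ul{R^{p_i|q_i}}$, with two properties: for each $\lambda$, the components are jointly surjective open embeddings; and the transitions $\varphi_j^{-1}\circ\varphi_i$ are smooth. Two atlases are equivalent if their union is an atlas. An object of $\SMan_{MS}^{fd}$ is a functor with an equivalence class of atlases, and a morphism is a morphism in $\Top^\Lambda$ which is smooth in charts. We call $\cM$ \emph{Hausdorff} if every $\cM(\lambda)$ is.
\end{Defn}

Neither definition imposes a countability axiom or a bound on the dimension. Lemma \ref{lem:open}, applied in each chart, shows that every open subfunctor of $\cM$ has the form $\cM_W$. In particular, this holds for the image of a chart.

\begin{para}
For $X\in\SMan_{BKL}$, let $\ul X(\lambda)$ be the set of pairs $(x,\alpha)$, where $x\in X$ and $\alpha:\cO_{X,x}\to\lambda$ is an even unital $R$-algebra morphism. This is a set-valued functor of $\lambda$. A morphism $\psi:X\to Y$ and a section $h\in\cO_X(W)$ induce natural transformations $\ul\psi:\ul X\Rightarrow\ul Y$ and $\hat h:\ul{X|_W}\Rightarrow\cR$, by
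\[
	\ul\psi(x,\alpha)=(\psi(x),\alpha\circ\psi^*_x)\quad\text{and}\quad\hat h(x,\alpha)=\alpha(h_x)\ .
\]
By construction, $h\mapsto\hat h$ is a morphism of superalgebras for the pointwise operations, it commutes with restriction, and
\begin{equation}\label{eq:pullback}
	\widehat{\psi^*h}=\hat h\circ\ul\psi\ .
\end{equation}
\end{para}

\subsection{Points and functions of superdomains}

We now compare the local models $X=U^{p|q}$ and $\cU=(\ul{R^{p|q}})_U$. Note that $\cU(\lambda)=U_\lambda\times\lambda_1^q$.

\begin{proposition}\label{prop:points}
The map $(x,\alpha)\mapsto(y,\eta)=(\alpha(u),\alpha(\xi))$ is a natural bijection $\ul X(\lambda)\to\cU(\lambda)$, and $x=\eps y$. With this identification,
\begin{equation}\label{eq:hat}
	\hat h(y,\eta)=T_y\bigl(\textstyle\sum_Jh_J\eta_J\bigr)\ .
\end{equation}
\end{proposition}

\begin{proof}
If $c\in R$ and $c\neq x_i$, then $u_i-c$ is invertible in $\cO_x$, so $y_i-c$ is invertible in $\lambda$. Hence $\eps y=x$, and the map is well-defined. It is clearly natural. By Lemma \ref{lem:T}~(i), the right-hand side of \eqref{eq:hat} defines a morphism $\cO_{\eps y}\to\lambda$ which sends $(u,\xi)$ to $(y,\eta)$. It remains to prove injectivity.

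Let $m_1,\dotsc,m_{p+q}$ be the germs $u_i-x_i$ and $\xi_j$. For smooth $g$ and $w$ near $x$, put $w^i=(w_1,\dotsc,w_i,x_{i+1},\dotsc,x_p)$. With $e_i$ the standard basis, telescoping gives Hadamard's formula, as in \cite[\S~3.1]{AL}:
\[
	g(w)=g(x)+\sum_{i=1}^p(w_i-x_i)\,g^{[1]}(w^{i-1},e_i,w_i-x_i)\ .
\]
So every $h\in\cO_x$ can be written $h=c+\sum_im_ih_i$ with $c\in R$ and $h_i\in\cO_x$. If $\alpha,\beta:\cO_x\to\lambda$ agree on the coordinates, then
\[
	(\alpha-\beta)(h)=\sum\nolimits_i\alpha(m_i)\cdot(\alpha-\beta)(h_i)\ ,\quad\text{where }\alpha(m_i)\in\lambda^+\ .
\]
Thus, the image $N$ of $\alpha-\beta$ satisfies $N\subset\lambda^+N$. Since $\lambda^+$ is nilpotent, $N=0$.
\end{proof}

\begin{proposition}\label{prop:functions}
The map $h\mapsto\hat h$ is an isomorphism of $\cO(U)$ onto the superalgebra of smooth morphisms $\cU\Rightarrow\cR$.
\end{proposition}

\begin{proof}
By \eqref{eq:hat}, $\hat h$ is continuous. To see that it is smooth, consider $X'=(U^{[1]})^{2p+1|2q}$, with even coordinates $u,u',t$ and odd coordinates $\xi,\xi'$. Define morphisms $a,\pi:X'\to X$, over the maps $u+tu'$ and $u$, by
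\[
	a^*h=\sum\nolimits_Jh_J(u+tu')\,(\xi+t\xi')_J\quad\text{and}\quad\pi^*h=\sum\nolimits_Jh_J(u)\,\xi_J\ .
\]
By \eqref{eq:diff} for the $h_J$, these agree modulo $t$; say $a^*h-\pi^*h=th'$, with $h'$ a global section on $X'$. Proposition \ref{prop:points} identifies $\ul{X'}$ with $\cU^{[1]}$, and reading off coordinates, we find $\ul a(z,z',t)=z+tz'$ and $\ul\pi(z,z',t)=z$. So \eqref{eq:pullback} gives
\[
	\hat h(z+tz')-\hat h(z)=t\,\widehat{h'}(z,z',t)\ .
\]
By induction on $k$, for all superdomains at once, every $\hat h$ is $\cC^k_{MS}$.

Conversely, let $f:\cU\Rightarrow\cR$ be smooth. Define $h_J\in\cC^\infty(U)$ by
\[
	f_{\lambda^q}(x,\theta_1,\dotsc,\theta_q)=\sum\nolimits_Jh_J(x)\theta_J\quad\text{for all }x\in U\ .
\]
By \eqref{eq:hat}, $h=\sum_Jh_J\xi_J$ is the only possible preimage of $f$. Let $\eta\in\lambda_1^q$. Naturality under $\theta_j\mapsto\eta_j$ shows that $f_\lambda(\cdot,\eta)$ restricts to $\sum_Jh_J\eta_J$ on $U$. Since $f_\lambda(\cdot,\eta)$ is smooth over $\lambda_0$, Lemma \ref{lem:T}~(ii) and \eqref{eq:hat} give $f=\hat h$.
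\end{proof}

\begin{corollary}\label{cor:local}
Smoothness of a morphism $\cU\Rightarrow\ul{R^{m|n}}$ is local on $U$. For any morphism $\psi:U^{p|q}\to V^{m|n}$, the transformation $\ul\psi$ is smooth.
\end{corollary}

\begin{proof}
Smoothness may be tested on the $m+n$ coordinates $\cU\Rightarrow\cR$. The first claim follows since $\cO$ is a sheaf. By \eqref{eq:pullback}, the coordinates of $\ul\psi$ are $\widehat{\psi^*u_i}$ and $\widehat{\psi^*\xi_j}$, which proves the second.
\end{proof}

\subsection{The equivalence}

We define a functor in each direction.

\begin{para}
Let $X\in\SMan_{BKL}$. By Proposition \ref{prop:points}, a chart of $X$ with image $W$ identifies a superdomain with $\ul{X|_W}\subset\ul X$. These subfunctors cover $\ul X$. The transitions are defined on open subfunctors and are smooth by Corollary \ref{cor:local}. So each $\ul X(\lambda)$ has a unique topology for which the charts are open embeddings, and they form an atlas. As a space, $\ul X(R)=X$. For $\psi:X\to Y$ and $V\subset Y$ open, the preimage of $\ul{Y|_V}$ is the open subfunctor $\ul{X|_{\psi^{-1}(V)}}$, and $\ul\psi$ is smooth in charts by the same corollary. We obtain a functor
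\[
	\Psi:\SMan_{BKL}\to\SMan_{MS}^{fd}\ ,\quad\Psi(X)=\ul X\ ,\quad\Psi(\psi)=\ul\psi\ .
\]
\end{para}

\begin{para}
Let $\cM\in\SMan_{MS}^{fd}$. For open $W\subset\cM(R)$, let $\cO_\cM(W)$ be the superalgebra of morphisms $\cM_W\Rightarrow\cR$ which are smooth in charts. This is a sheaf: natural transformations glue along open covers of $W$, and smoothness is local by Corollary \ref{cor:local}. By Proposition \ref{prop:functions}, a chart of $\cM$ with image $\cM_W$ induces an isomorphism $U^{p|q}\cong(W,\cO_\cM|_W)$. A morphism $f:\cM\Rightarrow\cN$ maps $\cM_{f_R^{-1}(V)}$ into $\cN_V$, so it pulls back sections by $f^*g=g\circ f$. We obtain a functor
\[
	\Phi:\SMan_{MS}^{fd}\to\SMan_{BKL}\ ,\quad\Phi(\cM)=(\cM(R),\cO_\cM)\ ,\quad\Phi(f)=(f_R,f^*)\ .
\]
\end{para}

\begin{theorem}\label{th:main}
Let $R$ be a non-discrete Hausdorff topological field. Then $\Phi$ and $\Psi$ are quasi-inverse equivalences of categories, and both preserve the Hausdorff property.
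\end{theorem}

\begin{proof}
The identity of the space $X$ and the sheaf morphism $h\mapsto\hat h$ define a morphism $\Phi\Psi(X)\to X$. It is natural in $X$ by \eqref{eq:pullback}. It is an isomorphism over each chart by Proposition \ref{prop:functions}, and hence an isomorphism.

Define $e:\cM\Rightarrow\Psi\Phi(\cM)$ by evaluation,
\[
	e(z)=\bigl(\eps z,\ g\mapsto g_\lambda(z)\bigr)\quad\text{for all }z\in\cM(\lambda)\ .
\]
This makes sense on germs $g$, because $z\in\cM_W(\lambda)$ for every open $W\ni\eps z$. It is natural in $\lambda$ and in $\cM$, and it is the identity on bodies. A chart of $\cM$ with image $\cM_W$ induces a chart of $\Psi\Phi(\cM)$ with image $\Psi\Phi(\cM)_W$. In these two charts, $e$ is the map $z\mapsto(\hat u(z),\hat\xi(z))=z$. So $e$ is bijective and carries an atlas to an atlas; that is, it is an isomorphism.

Finally, $\Phi$ and $\Psi$ preserve the underlying space, so we need only see that $\cM(\lambda)$ is Hausdorff whenever $\cM(R)$ is. Two points with distinct bodies are separated by means of the continuous map $\eps$. Two points with the same body lie in the image of a single chart, which is open and Hausdorff.
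\end{proof}

\section{Molotkov--Sachse's smoothness condition}\label{sec:ms}

We return to a ring $R$ as in Section \ref{sec:smooth}. Let $E,F$ be arbitrary graded Hausdorff topological $R$-modules, and $\cU\subset\ul E$ an open subfunctor.

\begin{Defn}
A morphism $f:\cU\Rightarrow\ul F$ in $\Top^\Lambda$ is \emph{supersmooth} if each $f_\lambda$ is smooth over $R$ and each $df_\lambda(z)$ is $\lambda_0$-linear.
\end{Defn}

\begin{theorem}\label{th:smooth}
A morphism $f:\cU\Rightarrow\ul F$ is smooth if and only if it is supersmooth.
\end{theorem}

For the proof, we first recover the square-zero identity. The device of rescaling an auxiliary generator is taken from \cite[\S~2.3]{AL}. We omit the index $\lambda$ on $f$.

\begin{lemma}\label{lem:affine}
Let $f$ be supersmooth, $z\in\cU(\lambda)$, $v\in\ul E(\lambda)$, and $s\in Rs_k$ for one of the monomials $s_k$ of \ref{par:T}. Then $f(z+sv)=f(z)+s\,df(z)v$.
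\end{lemma}

\begin{proof}
Let $\lambda=\lambda^n$, and write $s=\eta\theta_i$ with $\eta$ odd. Naturality under $\theta_{n+1}\mapsto0$ shows that $f(z+v\eta\theta_{n+1})=f(z)+b\theta_{n+1}$ for some $b\in F\otimes\lambda$. Naturality under $\theta_{n+1}\mapsto c\theta_i$ then gives $f(z+csv)=f(z)+cb\theta_i$ for all $c\in R$. Differentiating at $c=0$, we find $b\theta_i=df(z)(sv)=s\,df(z)v$. Now put $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Smooth morphisms are supersmooth by \ref{par:rules}. Conversely, let $f$ be supersmooth. It suffices to find a supersmooth $G:\cU^{[1]}\Rightarrow\ul F$ with
\begin{equation}\label{eq:G}
	f(z+tv)-f(z)=t\,G(z,v,t)\ ,
\end{equation}
for then, by induction on $k$, all supersmooth morphisms are $\cC^k_{MS}$.

Fix $\lambda$, and let $\Omega_k\subset\cU^{[1]}(\lambda)$ be the subset on which $t\in R+Rs_1+\dotsb+Rs_k$. We construct solutions $G_k$ of \eqref{eq:G} on $\Omega_k$ which are smooth over $R$. For $G_0$, take the difference quotient of $f_\lambda$ over $R$. Given $G_k$, let $\dot G_k$ be its derivative in the direction $(0,0,1)$. Differentiating \eqref{eq:G} gives $df(z+tv)v=G_k+t\dot G_k$. So for $(z,v,t)\in\Omega_k$ and $s\in Rs_{k+1}$, Lemma \ref{lem:affine} and $s^2=0$ yield
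\begin{equation}\label{eq:recursion}
	f(z+(t+s)v)-f(z)=tG_k+s(G_k+t\dot G_k)=(t+s)(G_k+s\dot G_k)\ .
\end{equation}
We may therefore set $G_{k+1}(z,v,t+s)=G_k(z,v,t)+s\dot G_k(z,v,t)$. After $r$ steps, we have a solution $G_\lambda$ on all of $\cU^{[1]}(\lambda)$.

Let $w=(z,v,t)$. Applying a morphism $\rho:\lambda\to\mu$ to \eqref{eq:G}, and differentiating \eqref{eq:G} in a direction $w'=(z',v',t')$, we obtain respectively
\begin{align*}
	\rho(t)\cdot\rho G_\lambda(w)&=\rho(t)\cdot G_\mu(\rho w)\ ,\\
	t\cdot dG_\lambda(w)w'&=df(z+tv)(z'+tv'+t'v)-df(z)z'-t'G_\lambda(w)\ .
\end{align*}
If $t$ is a unit, it follows that $\rho G_\lambda(w)=G_\mu(\rho w)$ and that $dG_\lambda(w)$ is $\lambda_0$-linear. Such $w$ are dense in $\cU^{[1]}(\lambda)$, so by continuity, both statements hold everywhere. Thus, $G$ is natural and supersmooth.
\end{proof}

\begin{remark}
For real or complex Banach spaces, smoothness over $R$ has its usual meaning, \emph{cf.}~\cite[\S~7]{BGN}, and supersmoothness is the condition of \cite{molotkov,sachse-diss}. Hence, Theorem \ref{th:main} also holds with Molotkov and Sachse's original definition of morphisms.
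\end{remark}

\end{document}
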